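# Self-bound dipolar droplets: the minimum atom number of any localized matter wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dipolar condensate released into free space disperses, whatever its energy or shape, if it has fewer than $\sqrt{2/3}\,N_c$ atoms. Here $N_c$ is the number at which the self-bound ground state appears. Anisotropic virial identities improve this fraction at every scattering length, and raise it to $27/32$ as $\epsilon_{\rm dd}\to1$. In a cloud of any size, every fragment that survives at late times obeys the same bound. The results hold for the full three-dimensional Gross-Pitaevskii equation with quantum fluctuations, without an ansatz or a symmetry assumption.

---

Three-dimensional waves typically trap themselves only above a minimum size. For dipolar condensates, Baillie *et al.* [1] predicted self-bound droplets and mapped this minimum (see also [2]). Experiments then observed the droplets and measured their critical atom number [3,4]. The phase diagram of Ref. [1] has a binodal line, where the droplet energy vanishes, and a spinodal line, where metastable droplets end. It rests on a Gaussian ansatz and on numerical stationary states.

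Later rigorous work showed that there is a binodal number $0<N_c<\infty$, with ground states above it and none below [5,6]. It also showed that sufficiently small initial states disperse [6]. These results do not cover the clouds produced by a quench, which can be strongly excited or fragmented. They leave open whether an oscillating, rotating or asymmetric state could stay localized far below $N_c$.

Here we exclude this. Let $N_{\rm loc}$ be the infimum of the atom numbers of all solutions that fail to disperse. We prove
$$
\sqrt{2/3}\;N_c<N_{\rm loc}<N_c,\qquad \liminf_{\epsilon_{\rm dd}\to1}\frac{N_{\rm loc}}{N_c}\ge\frac{27}{32}.
\tag{1}
$$
We also prove that $N_{\rm loc}$ is the smallest possible size of a long-lived fragment of any larger cloud.

The closest earlier results concern other equations. Killip, Oh, Pocovnicu and Vişan proved dispersal for the cubic-quintic equation in the region where the isotropic virial is positive [7], and our factor $\sqrt{2/3}$ is the analogue of their mass threshold. Ref. [8] enlarged that region by a compactness argument. Ref. [9] treats dipolar gases without quantum fluctuations, below an energy threshold. We use the logarithmically averaged interaction Morawetz method of Dodson and Murphy [10] (see also [11]), and Tao's separation of the recent and distant past [12]. To these we add a local stress tensor for the dipolar force and a family of anisotropic virials, which goes beyond the isotropic threshold.

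***Formalism***— We consider the generalized Gross-Pitaevskii equation of Ref. [1], without trap or loss,
$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+gn+g_{\rm dd}(3\mathcal C-1)n+\gamma_{\rm QF}n^{3/2}\Big]\psi .
$$
Here $n=|\psi|^2$, $g_{\rm dd}=\epsilon_{\rm dd}g$, and $\mathcal C$ multiplies the Fourier transform by $c=k_z^2/k^2$. We take $g>0$, $\epsilon_{\rm dd}>1$ and any $\gamma_{\rm QF}>0$.

Measure density in units of $n_0=[5(g_{\rm dd}-g)/4\gamma_{\rm QF}]^2$, energy in $e_0=(g_{\rm dd}-g)n_0/2$, length in $\hbar/\sqrt{2me_0}$ and time in $\hbar/e_0$. Then
$$
i\partial_t\psi=-\nabla^2\psi+f(\psi),\qquad f(\psi)=\big(-2n+2\lambda\,\mathcal Cn+\tfrac52n^{3/2}\big)\psi ,
\tag{2}
$$
with the single parameter $\lambda=3/(1-\epsilon_{\rm dd}^{-1})>3$.

For a wavefunction $u\in H^1(\mathbb R^3)$ with density $n$, write $\langle s\rangle=(2\pi)^{-3}\int s(c)|\hat n|^2d\mathbf k$ and
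$$
N=\int n,\quad K=K_\perp+K_z=\int|\nabla u|^2,\quad I=\int n^2,\quad A=\langle1-\lambda c\rangle\le I,\quad B=\int n^{5/2}.
$$
The energy is $E=K-A+B$, and $N_c=\inf\{N[u]:E[u]<0\}$.

Every initial state in $H^1$ generates a unique global solution that conserves $N$ and $E$ [6]. Since $n^2-n^{5/2}\le4n/27$,
$$
K\le E+4N/27 ,
\tag{3}
$$
so solutions are bounded in $H^1$. A solution *disperses* if $\|\psi(t)-e^{it\nabla^2}\psi_+\|_{H^1}\to0$ as $t\to\infty$ for some $\psi_+\in H^1$. Nonzero stationary states do not disperse, so $N_{\rm loc}$ also bounds the spinodal from below.

***Equilibrium results***— Dilate a state at fixed $N$, at unit rate in $x,y$ and at rate $\alpha\in[\frac12,1]$ in $z$. Its energy decreases at the rate
$$
V_\alpha=2K_\alpha+(2+\alpha)\big(\tfrac32B-A_\alpha\big),
\tag{4}
$$
where
$$
K_\alpha=K_\perp+\alpha K_z,\quad A_\alpha=\langle1-\lambda s_\alpha\rangle,\quad s_\alpha=c\,[\tau(1-c)+c],\quad \tau=\frac{3\alpha}{2+\alpha}.
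$$
Define $N_\alpha=\inf\{N[u]:V_\alpha[u]<0\}$ and $N_*=\sup_\alpha N_\alpha$. Let $N_\perp$ be the binodal number obtained when $K_z$ is dropped from $E$.

**Proposition.**

1. $N_1=\sqrt{2/3}\,N_c$.
2. $N_{2/3}\ge\frac{27}{32}N_\perp$, and $N_\perp\ge[1-O(\lambda^{-1/5}\sqrt{\ln\lambda})]N_c$ as $\lambda\to\infty$.
3. $N_*\ge\theta N_c$, with a constant $\theta>\sqrt{2/3}$ independent of $\lambda$.
4. If $N[u]\le N<N_\alpha$, then $V_\alpha[u]\ge2[1-(N/N_\alpha)^{2/3}]K_\alpha[u]$.

*Proof of 1.* Under isotropic dilation at fixed $N$, the energy is $Ks^2-As^3+Bs^{9/2}$. For $A>0$, this is negative for some $s>0$ exactly when $C_0K^{3/2}B<A^{5/2}$, where $C_0=\frac52(\frac53)^{3/2}$.

The quotient
$$
\mathcal N=C_0NK^{3/2}BA^{-5/2}
$$
is invariant under dilation and under multiplication of $u$ by a constant. Hence $N_c=\inf\mathcal N$, taken over states with $A>0$. Likewise $N_\perp=\inf\mathcal N_\perp$, with $K_\perp$ in place of $K$. The same argument applied to (4) gives
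$$
N_\alpha=\frac{3\sqrt2}{(2+\alpha)^{3/2}}\inf\mathcal N_\alpha,\qquad \mathcal N_\alpha=C_0NK_\alpha^{3/2}BA_\alpha^{-5/2}.
\tag{5}
$$
Setting $\alpha=1$ proves part 1.

*A stretching inequality.* Let $v(x,y,z)=u(x,y,\beta z)$ with $0<\beta^2\le\tau$. A wavevector of $u$ with angular variable $c$ becomes one of $v$ with
$$
c'=\frac{\beta^2c}{1-(1-\beta^2)c}\le c\,[\beta^2(1-c)+c].
$$
The inequality holds because $c'/c$ is convex in $c$. Also $c(1-c)\ge\beta^2c'(1-c')$. Therefore $s_\alpha-c'\ge\beta^2(\tau-\beta^2)c'(1-c')$. Changing variables in each integral gives, whenever $A_\alpha[u]>0$,
$$
\mathcal N_\alpha[u]\ge\beta\,\frac{C_0N\,(K_\perp+\alpha\beta^{-2}K_z)^{3/2}B}{\big[A-\lambda\beta^2(\tau-\beta^2)\langle c(1-c)\rangle\big]^{5/2}}\bigg|_{v}.
\tag{6}
$$

*Proof of 2.* Take $\alpha=2/3$ and $\beta^2=\tau=3/4$. Equations (5) and (6) give
$$
N_{2/3}\ge3\sqrt2\,\Big(\frac38\Big)^{3/2}\frac{\sqrt3}{2}\,N_\perp=\frac{27}{32}N_\perp .
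$$

To compare $N_\perp$ with $N_c$, we first need a rough bound on $N_c$. A Gaussian with $N=1$, unit transverse width and length $L\ge2$ has
$$
K\lesssim1,\qquad I\propto L^{-1},\qquad B\lesssim L^{-3/2},\qquad \langle c\rangle\lesssim L^{-3}\ln L .
$$
If $L$ is a large multiple of $\sqrt{\lambda\ln\lambda}$, then $A\ge I/2$. Thus $N_c\lesssim\sqrt{\lambda\ln\lambda}$.

Now take any $u$ with $\mathcal N_\perp[u]\le2N_c$, rescaled so that $N=K_\perp=1$. Hölder's inequality gives $A\le I\le B^{2/3}$, so $\mathcal N_\perp\ge C_0/A$. Hence
$$
A\ge\frac{C_0}{2N_c}\gtrsim(\lambda\ln\lambda)^{-1/2}.
\tag{7}
$$
Smooth the density along $z$ by setting $u_s=(e^{s\partial_z^2}n)^{1/2}$. This preserves $N$. It does not increase $K_\perp$ or $B$, which are convex in $n$. The Cauchy-Schwarz inequality applied to the heat kernel gives $K_z[u_s]\le1/(8s)$.

To control the change in $A$, apply the planar Sobolev and Gagliardo-Nirenberg inequalities on each slice of constant $z$:
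$$
\|n\|_{\dot H^{3/4}(\mathbb R^2)}\lesssim\|\nabla_\perp n\|_{8/5}\lesssim\|u\|_2^{1/4}\|\nabla_\perp u\|_2^{7/4}.
$$
Integrating in $z$ with Minkowski's and Hölder's inequalities gives $\int|k_\perp|^{3/2}|\hat n|^2d^2k_\perp\lesssim1$ for every $k_z$. Only wavevectors with $\lambda c<1$ can lower $A$, and these satisfy $|k_\perp|>\sqrt{\lambda-1}\,|k_z|$. Therefore
$$
A[u]-A[u_s]\lesssim\int\frac{\min(1,sk_z^2)}{(\sqrt\lambda\,|k_z|)^{3/2}}\,dk_z\lesssim\lambda^{-3/4}s^{1/4}.
$$
With $s=\lambda^{1/5}$ and (7), we obtain
$$
N_c\le\mathcal N[u_s]\le\big[1+O(\lambda^{-1/5}\sqrt{\ln\lambda})\big]\mathcal N_\perp[u].
$$
Taking the infimum over $u$ proves part 2.

*Proof of 3.* By part 2 it suffices to treat a bounded range of $\lambda$, on which $N_c$ is bounded. We claim that there is $w_0>0$ such that
$$
\mathcal N[v]\le2N_c\quad\Longrightarrow\quad\langle c(1-c)\rangle\ge w_0A .
\tag{8}
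$$
Rescale $v$ so that $N=K=1$. As in (7), $I$ is bounded below. Also $|\hat n|\le1$ and $\|n\|_{\dot H^{1/2}}\lesssim\|\nabla n\|_{3/2}\lesssim1$.

Wavevectors with $k>k_0$ thus contribute at most $I/4$ to $I$, for a fixed large $k_0$. The set $\{k\le k_0,\ c(1-c)<2w_0\}$ has small volume for small $w_0$, so it also contributes at most $I/4$. The remaining wavevectors give $\langle c(1-c)\rangle\ge w_0I\ge w_0A$, which is (8).

Now take $\beta^2=\alpha$ in (6), so that $\beta^2(\tau-\beta^2)\ge(1-\alpha)/10$. The prefactor from (5) and (6) is
$$
3\sqrt{2\alpha}\,(2+\alpha)^{-3/2}=\sqrt{2/3}\,\big[1-O((1-\alpha)^2)\big].
$$
Treating $\mathcal N[v]>2N_c$ and $\mathcal N[v]\le2N_c$ separately, and using $\lambda>3$, we find
$$
N_\alpha\ge\sqrt{2/3}\,N_c\,\big[1-O((1-\alpha)^2)\big]\min\big\{2,\;1+\tfrac34w_0(1-\alpha)\big\}.
$$
For a fixed $\alpha$ close to one, the linear gain exceeds the quadratic loss.

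*Proof of 4.* Let $\ell=(N_\alpha/N)^{1/3}$. The state $u(\mathbf r/\ell)$ has at most $N_\alpha$ atoms, so its virial is nonnegative. That virial equals $2\ell K_\alpha+\ell^3(V_\alpha-2K_\alpha)$. ∎

***Dynamical results***— The Gagliardo-Nirenberg inequality makes $C_A=\sup A/(N^{1/2}K^{3/2})$ finite. With $K_0(N)=4/(9C_A^2N)$, every state with at most $N$ atoms obeys
$$
A\le\tfrac23K\sqrt{K/K_0}.
\tag{9}
$$

**Theorem.** Let $\epsilon_{\rm dd}>1$, and let $\psi$ be any $H^1$ solution of (2).

**(a)** $N_*\le N_{\rm loc}<N_c$. Together with the Proposition, this proves (1).

**(b)** For every $\eta>0$ there are $R$ and $t_0$ such that, for all $t\ge t_0$ and all $\mathbf r_0$,
$$
\int_{|\mathbf r-\mathbf r_0|<1}n\ge\eta\quad\Longrightarrow\quad\int_{|\mathbf r-\mathbf r_0|<R}n\ge N_{\rm loc}-\eta .
$$
If $\psi$ does not disperse and $\eta$ is small enough, such a point $\mathbf r_0$ exists at every late time.

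**(c)** If $E<K_0/3$, then $\psi$ disperses if and only if $K<K_0$ initially.

Part (b) implies that at most $N/N_{\rm loc}$ widely separated droplets survive, however the cloud was prepared.

Below, $w(t)=\|\psi(t)\|_5$, and constants may depend on $\lambda$ and the $H^1$ bound of $\psi$. Call $\psi$ *recurrently dilute* if, for all $\delta,T>0$, there are arbitrarily late intervals of length $T$ on which $w\le\delta$.

Let $q(t)$ be the largest atom number in a ball of radius $1/2$. Summing the Gagliardo-Nirenberg inequality over cubes of side $1/2$ gives $\|\psi\|_{10/3}^{10/3}\lesssim q^{2/3}$. Interpolation with $L^6$ then gives
$$
w\lesssim q^{1/20}.
\tag{10}
$$

**Lemma 1.** If $N<N_*$, or if $\sup_tK<K_0$, then $\psi$ is recurrently dilute.

*Proof.* In the first case choose $\alpha$ with $N<N_\alpha$. In the second case take $\alpha=1$. Put $(M_x,M_y,M_z)=(1,1,\alpha)$.

*Step 1: momentum balance.* Let $\mathbf F=\nabla\phi$, where $\nabla^2\phi=\partial_zn$. Then $F_z=\mathcal Cn$, and
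$$
\int|\mathbf F|^2=\int nF_z=\langle c\rangle,\qquad\int F_z^2=\langle c^2\rangle .
$$
Since $\mathbf F$ is curl-free and $\nabla\cdot\mathbf F=\partial_zn$, the dipolar force is the divergence of a Maxwell stress:
$$
n\,\partial_iF_z=\partial_k\big[(n\delta_{kz}-F_k)F_i+\tfrac12\delta_{ik}|\mathbf F|^2\big].
$$
The current $\mathbf j=2\,{\rm Im}(\bar\psi\nabla\psi)$ therefore satisfies $\partial_tn=-\nabla\cdot\mathbf j$ and
$$
\begin{aligned}
\partial_tj_i&=\partial_i\nabla^2n-\partial_k\big(4\,{\rm Re}\,\partial_i\bar\psi\,\partial_k\psi+2S_{ik}\big),\\
S_{ik}&=\big(\tfrac32n^{5/2}-n^2+\lambda|\mathbf F|^2\big)\delta_{ik}+2\lambda(n\delta_{kz}-F_k)F_i .
\end{aligned}
\tag{11}
$$
These identities hold weakly for $H^1$ solutions, by approximation with smoother data. The tensor $S$ is bounded in $L^1$.

In $\sum_iM_i\int S_{ii}$ the dipolar terms add up to $\lambda\langle3\alpha c+2(1-\alpha)c^2\rangle=\lambda(2+\alpha)\langle s_\alpha\rangle$. Thus, for any wavefunction $u$,
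$$
V_\alpha[u]=\sum_iM_i\int\big(2|\partial_iu|^2+S_{ii}[u]\big).
\tag{12}
$$

*Step 2: a two-point virial.* Fix a smooth radial function $0\le\chi\le1$, equal to one for $r\le1$ and zero for $r\ge2$. For $J\ge1$ define
$$
h(\mathbf r)=\frac1J\int_1^{e^J}\chi(\mathbf r/R)^2\frac{dR}R,\qquad a_i=M_ir_ih .
$$
Derivatives of $\chi(\mathbf r/R)$ vanish unless $r/2\le R\le r$, so $|\nabla^ph|\lesssim J^{-1}(1+r)^{-p}$ for $p=1,2,3$. Hence, uniformly in space,
$$
|\mathbf a|\le2e^J,\qquad\partial_ka_i=M_i\delta_{ik}h+O(J^{-1}),\qquad\nabla^2\nabla\cdot\mathbf a=O(J^{-1}).
$$
Let primes denote evaluation at $\mathbf r'$, and set
$$
\mathcal M=\iint n'\,\mathbf a(\mathbf r-\mathbf r')\cdot\mathbf j\;d\mathbf r\,d\mathbf r'.
$$
Then $|\mathcal M|\lesssim e^J$, and (11) gives
$$
\dot{\mathcal M}=\sum_iM_i\iint h\,\big[n'(4|\partial_i\psi|^2+2S_{ii})-j_i'j_i\big]+O(J^{-1}).
$$
Write $\mathbf v=\mathbf j/n$, with $\mathbf v=0$ where $n=0$. Then $4|\partial_i\psi|^2=4(\partial_i|\psi|)^2+nv_i^2$. Since $h$ is even, the velocity terms combine into $\frac12\iint h\,nn'(v_i-v_i')^2\ge0$. Thus
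$$
\dot{\mathcal M}\ge\frac2J\int_1^{e^J}\frac{dR}R\int d\mathbf r'\,n'\sum_iM_i\int\zeta\,\big[2(\partial_i|\psi|)^2+S_{ii}\big]d\mathbf r-\frac CJ,
\tag{13}
$$
where $\zeta=\chi((\mathbf r-\mathbf r')/R)^2$.

*Step 3: localization.* Put $u=\zeta^{1/2}|\psi|$. Decompose $n\mathbf e_z=\nabla\phi+\nabla\times\mathbf b$ with $\nabla\cdot\mathbf b=0$. Then $\|\phi\|_2+\|\mathbf b\|_2\lesssim\|n\|_{6/5}\lesssim1$, and
$$
\zeta n\mathbf e_z=\nabla(\zeta\phi)+\nabla\times(\zeta\mathbf b)-\phi\nabla\zeta-\nabla\zeta\times\mathbf b .
$$
The field $\mathbf F[u]$ is the orthogonal projection of this expression onto gradients. Therefore $\|\mathbf F[u]-\zeta\mathbf F\|_2\lesssim R^{-1}$. We also have $\int\zeta(\partial_i|\psi|)^2=\int(\partial_iu)^2+O(R^{-1})$.

The weights $\zeta$, $\zeta^2$ and $\zeta^{5/2}$ differ only on the shell $R<|\mathbf r-\mathbf r'|<2R$. By (12), the sum over $i$ in (13) equals $V_\alpha[u]+O(e_R)$, where
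$$
e_R=\frac1R+\int_{\rm shell}\big(n^2+n^{5/2}+|\mathbf F|^2\big).
$$
Each point belongs to the shell for a range of $\ln R$ of length at most $\ln2$. Hence $\int_1^\infty e_R\,dR/R\lesssim1$, uniformly in $\mathbf r'$ and $t$.

*Step 4: positivity.* Under either hypothesis there are $\kappa>0$ and $C$, independent of $t$, $\mathbf r'$ and $R$, such that
$$
V_\alpha[u]\ge\kappa K[u]-C/R .
$$
In the first case this follows from part 4 of the Proposition. In the second, (9) gives $V_1[u]\ge2K[u](1-\sqrt{K[u]/K_0})$. Since $K[u]\le K[\psi]+C/R$, this suffices for large $R$, and bounded $R$ is covered by enlarging $C$.

Sobolev's inequality gives $K[u]\gtrsim\int_{|\mathbf r-\mathbf r'|<1}n$. Also $\iint_{|\mathbf r-\mathbf r'|<1}nn'\ge q^2$. Equation (13) therefore becomes
$$
\dot{\mathcal M}\ge\kappa'q^2-C/J
$$
for some $\kappa'>0$. The mean of $q^2$ over any interval of length $Je^J$ is thus $O(1/J)$. By (10), the long-time mean of $w$ vanishes.

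Finally, $\partial_t\psi$ is bounded in $H^{-1}$, so $w$ is uniformly continuous. If every late interval of length $T$ contained a time with $w>\delta$, the mean of $w$ could not vanish. ∎

**Lemma 2.** A recurrently dilute solution disperses.

*Proof.* The operator $\mathcal C$ is bounded on $L^p$ for $1<p<\infty$. Hölder's inequality and interpolation give
$$
\|f(\psi)\|_1\lesssim1,\qquad\|f(\psi)\|_{5/4}\lesssim\|\psi\|_{15/4}^3+w^4\lesssim w^{7/3}.
$$
The free propagator maps $L^{5/4}$ to $L^5$ with norm $O(|t|^{-9/10})$. Duhamel's formula on $[t-T,t]$ gives
$$
w(t)\le\|e^{iT\nabla^2}\psi(t-T)\|_5+CT^{1/10}\sup_{[t-T,t]}w^{7/3}.
\tag{14}
$$
For $t\ge T$, the difference $e^{iT\nabla^2}\psi(t-T)-e^{it\nabla^2}\psi(0)$ is the Duhamel integral over $[0,t-T]$. It is $O(T^{-1/2})$ in $L^\infty$, by the $L^1\to L^\infty$ dispersive estimate, and it is bounded in $L^2$. Interpolating,
$$
\|e^{iT\nabla^2}\psi(t-T)\|_5\le\|e^{it\nabla^2}\psi(0)\|_5+CT^{-3/10}.
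\tag{15}
$$
The first term on the right tends to zero as $t\to\infty$.

Choose $T=\delta^{-4}$. If $w\le\delta$ on $[t-T,t]$, then for small $\delta$ and late $t$,
$$
w(t)\le o(1)+C\delta^{6/5}+C\delta^{29/15}\le\tfrac34\delta .
\tag{16}
$$
By continuity, once $w\le\delta$ on a late interval of length $T$, it stays so forever. Hence $w\to0$, and also $\|\psi\|_4\to0$.

Let $Z$ be the sum of the Strichartz norms of $\psi$ in $L^{8/3}_tW^{1,4}$ and $L^{20/9}_tW^{1,5}$ on $[t_1,t_2]$. Strichartz's estimates [13] and interpolation in time give
$$
Z\le C+CZ\big(\|\psi\|_{L^8_tL^4}^2+\|\psi\|_{L^{30}_tL^5}^3\big)\le C+o(1)\big(Z^{5/3}+Z^{11/9}\big),
$$
where $o(1)\to0$ as $t_1\to\infty$, uniformly in $t_2$. By continuity in $t_2$, $Z$ stays bounded. The Duhamel integral then converges in $H^1$, which defines $\psi_+$. ∎

*Proof of (c).* By (9), $E\ge K(1-\frac23\sqrt{K/K_0})$. The right side equals $K_0/3$ at $K=K_0$, so $K(t)$ stays a fixed distance from $K_0$. If $K<K_0$, Lemmas 1 and 2 apply. If $K>K_0$, then $I\ge A\ge K-E>2K_0/3$ at all times, which excludes dispersal.

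*Proof of (a).* Lemmas 1 and 2 give $N_*\le N_{\rm loc}$.

For $N_c<N<2N_c$, take a state $u$ with $N$ atoms and $E<0$. Then $A>K$, so (9) gives $K>\frac94K_0(N)$. By (3), these states are uniformly bounded in $H^1$.

For $\frac23<\vartheta<1$, the state $\sqrt\vartheta\,u$ has kinetic energy above $K_0(\vartheta N)$ and energy at most $C(1-\vartheta)$. Fix $\vartheta$ close to one, independently of $N$, so that this energy is below $K_0(\vartheta N)/3$. By (c), the state does not disperse. Letting $N\downarrow N_c$ gives $N_{\rm loc}\le\vartheta N_c$.

*Proof of (b).* Take any $t_p\to\infty$ and any points $\mathbf r_p$. The translates $\psi(t_p+t,\mathbf r_p+\mathbf r)$ are bounded in $H^1$, with time derivatives bounded in $H^{-1}$. A subsequence converges to a limit $\Psi$, weakly in $H^1$ at each time and strongly in $L^5_{\rm loc}$ locally uniformly in time.

The limit solves (2). For the nonlocal term, this follows from the weak convergence of $\mathcal Cn$ in $L^2$. Solutions are unique in $L^\infty_tH^1$ [13], so $\Psi$ conserves its atom number. Passing to the limit in (15) gives
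$$
\|e^{iT\nabla^2}\Psi(t-T)\|_5\le CT^{-3/10}\qquad\text{for all }t\in\mathbb R,\ T>0 .
$$

Suppose $N[\Psi]<N_{\rm loc}$. Then the time-reversed solution $\bar\Psi(-t)$ disperses, so $\|\Psi(t)\|_5\to0$ as $t\to-\infty$. The estimate (16) holds for $\Psi$ at all times, without the $o(1)$ term. It carries the bound $\|\Psi\|_5\le\delta$ from the remote past to all times, for every small $\delta$. Hence $\Psi=0$. We conclude that every such limit is either zero or has at least $N_{\rm loc}$ atoms.

If the implication in (b) failed, we could choose $t_p\to\infty$ and $\mathbf r_p$ with at least $\eta$ atoms within distance $1$ and fewer than $N_{\rm loc}-\eta$ within distance $p$. The limit would have $\eta\le N[\Psi]\le N_{\rm loc}-\eta$, a contradiction.

Finally, suppose $w(t_p)\to0$ along some sequence $t_p\to\infty$. For every choice of $\mathbf r_p$, the limit vanishes at $t=0$ and therefore at all times. Thus $q\to0$ uniformly on $[t_p,t_p+T]$ for each $T$. By (10) and Lemma 2, $\psi$ disperses. A solution that does not disperse therefore has $\liminf w>0$, and by (10), $\liminf q>0$. ∎

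Published numerics indicate that the lower bound is close to the true threshold. For $^{164}$Dy at $a_s=80a_0$, Ref. [14] finds that the droplet energy vanishes at about 2350 atoms and that the metastable branch ends at about 2020. Taking these values as accurate, Eq. (1) places $N_{\rm loc}$ between about 1920 and 2020. Arbitrary excitation, rotation or symmetry breaking could then lower the required atom number by at most about 5%. The numerical ratio $2020/2350\approx0.86$ may be compared with $\sqrt{2/3}\approx0.816$ and $27/32\approx0.844$.

***Conclusions***— We have extended the stationary phase diagram of Ref. [1] to all finite-energy states of the lossless equation. At every $\epsilon_{\rm dd}>1$, the binodal fixes the threshold for any form of self-localization to within 19%, and to within 16% as $\epsilon_{\rm dd}\to1$. The same threshold bounds the size and the number of the droplets that survive any preparation sequence.

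We have not determined $N_{\rm loc}$ exactly, and whether it equals the stationary spinodal remains open. Three-body loss is not included. It lowers $N$ over time, and the threshold found here marks the atom number below which the conservative dynamics supports no localized state.
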